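\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{conj}{Conjecture}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{dfn}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mT}{\mathbb{T}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand\eps\varepsilon
\newcommand\ph\varphi
\newcommand\thet\vartheta
\newcommand\CC{\mathcal{C}}
\newcommand\DD{\mathcal{D}}
\newcommand\EE{\mathcal{E}}
\newcommand\KK{\mathcal{K}}
\newcommand\RR{\mathcal{R}}
\newcommand\VV{\mathcal{V}}
\newcommand\XX{\mathcal{X}}
\newcommand\ZZ{\mathcal{Z}}
\newcommand\dv{\operatorname{div}}
\newcommand\qed{\hfill\rule{1ex}{1ex}\par\medskip}

\begin{document}
\title{Resonance-induced diffusion in near-integrable volume-preserving systems}
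\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study time-periodic volume-preserving systems which are $\eps$-close to integrable ones with $m$ actions and $d$ angles. For $m=2$, $d=1$ Piro and Feingold predicted in 1988 that resonances can carry a single trajectory through the whole phase space, however small $\eps$ is. We prove that for $m\ge3$ and any $d$ this global diffusion is generic and has the maximal possible speed. For every $\delta>0$ there is an open dense set of smooth perturbations for which, for all small $\eps$, some trajectory becomes $\delta$-dense in time of order $1/\eps$. In the three-dimensional case $m=2$, $d=1$ we prove the same conclusion for an open set of perturbations whose closure contains all perturbations with zero mean. We also show that in this case diffusion in time of order $1/\eps$ is not generic.
\end{abstract}

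\section{Introduction}
Feingold, Kadanoff and Piro \cite{FKP} proposed to classify near-integrable volume-preserving maps by the number of their slow variables. We write such systems as time-periodic flows
\begin{equation}
\label{sys}
\begin{gathered}
\dot I=\eps g(I,\theta,t),\qquad \dot\theta=\omega(I)+\eps f(I,\theta,t),\\
I\in\mT^m=\mR^m/\mZ^m,\quad \theta\in\mT^d,\quad t\in\mT,\quad 0<\eps\ll1 .
\end{gathered}
\end{equation}
The frequency map $\omega:\mT^m\to\mR^d$ is smooth and fixed. The perturbation $X=(g,f)$ belongs to the space $\XX$ of $C^\infty$ fields with $\dv_Ig+\dv_\theta f=0$, endowed with the $C^\infty$ topology. For $m+d=3$ system (\ref{sys}) describes particles in an incompressible fluid.

If $m=1$, then under nondegeneracy and zero flux assumptions the KAM theorems of Cheng--Sun \cite{CS} and Xia \cite{Xia} provide invariant hypersurfaces, and the action is confined forever. If $m\ge2$, the actions approximately follow the averaged system $\dot I=\eps v(I)$, where $v$ is the mean of $g$ over $\theta$ and $t$. The field $v$ is divergence-free, and for an open set of such fields the averaged flow has invariant hypersurfaces as well. These are closed orbits for $m=2$ and KAM tori for $m\ge3$. Hence averaging again suggests confinement.

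Numerical experiments with $m=2$, $d=1$ showed a different picture. At resonances a trajectory passes from one adiabatic surface to another, and for arbitrarily small $\eps$ it appears to visit all the available space \cite{PF,FKP,CFP94,CFP95}. This phenomenon is called resonance-induced diffusion. It is the volume-preserving counterpart of Arnold diffusion \cite{Arn}. The papers just cited concern dimension three; we state their prediction for arbitrary $m$ and $d$, in the topological form customary for Arnold diffusion.

\begin{conj}
\label{conj}
Let $m\ge2$.

{\bf A.} The diffusion occurs for a generic perturbation and all sufficiently small $\eps$.

{\bf B.} It is global: one trajectory passes within any prescribed distance of every point of the phase space.
\end{conj}
It is also natural to ask how long this takes. Since $\dot I=O(\eps)$, the time is at least of order $1/\eps$.

There are several partial results. Mezi\'c \cite{Mez} studied the break-up of invariant surfaces at resonances. Vainchtein, Neishtadt and Mezi\'c \cite{VNM} obtained asymptotic formulas for scattering on a resonance and capture into it in volume-preserving flows. The general theory of these effects is presented in \cite{AKN,Nei}, and the statistics of repeated passages in two-frequency systems is studied by Dolgopyat \cite{Dol}. Guillery and Meiss \cite{GM} found, by averaging and numerically, a fast drift along a resonance in four-dimensional volume-preserving maps. We do not know of a proof of global diffusion for an open set of perturbations in any dimension. The Hamiltonian results (see \cite{KZ} and references there) rely on symplectic and variational structures which (\ref{sys}) does not have.

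For $k=(\hat k,k_0)\in\mZ^{d}\times\mZ$ we put
$$
\Omega_k(I)=\langle\hat k,\omega(I)\rangle+k_0,\qquad S_k=\{I:\Omega_k(I)=0\}.
$$
Throughout the paper $m\ge2$, $d\ge1$, and $\omega$ satisfies two conditions.
\smallskip

${\bf H1}$. {\it If $\hat k\ne0$, the function $\Omega_k$ has finitely many critical points.}

${\bf H2}$. {\it If $k$ and $l$ are linearly independent, the set $S_k\cap S_l$ has zero $(m-1)$-dimensional Hausdorff measure.}
\smallskip

These conditions hold for a residual set of maps $\omega$. For $d=1$ they hold for every Morse function. No convexity is assumed.

\begin{dfn}
Let $\delta>0$. A perturbation $X\in\XX$ belongs to $\DD_\delta$ if there are $C,\eta,\eps_0>0$ with the following property. Let $0<\eps<\eps_0$, and let $X'$ be any $C^1$ time-periodic perturbation with $\|X'-X\|_{C^0}<\eta$. Then system (\ref{sys}) with the perturbation $X'$ has a trajectory whose points at the integer times $0\le t\le C/\eps$ form a $\delta$-dense subset of $\mT^m\times\mT^d$.
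\end{dfn}
The set $\DD_\delta$ is open, even in the $C^0$ topology. The field $X'$ may depend on $\eps$ and need not be divergence-free. Our main result is as follows.

\begin{theo}
\label{main}
Let $m\ge3$. Then for every $\delta>0$ the set $\DD_\delta$ is open and dense in $\XX$.
\end{theo}

Thus Conjecture \ref{conj} is true for $m\ge3$, with the optimal order of the diffusion time. A residual set of perturbations lies in $\DD_\delta$ for all $\delta$ simultaneously. Since smooth fields are dense, the theorem also holds in the $C^r$ category, $1\le r<\infty$. A version for maps is given in Appendix \ref{app:maps}.

The next theorem deals with three-dimensional flows.

\begin{theo}
\label{two}
Let $m=2$ and $d=1$.

(i) Let $v$ be a divergence-free field on $\mT^2$ with finitely many zeros, such that $\omega$ is non-constant on each of its non-stationary orbits. For every $\delta>0$ there is an open dense subset $\ZZ$ of $\{X\in\XX: g \mbox{ has zero mean}\}$ with the following property. If $X_0\in\ZZ$ and $0<\mu<\mu_0(X_0)$, then $\DD_\delta$ is open and dense in a neighbourhood of $X_0+\mu(v,0)$.

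(ii) If $\delta$ is small, $\DD_\delta$ is not dense in $\XX$.
\end{theo}

Part (i) proves Conjecture \ref{conj} for three-dimensional flows in which the oscillating part of the perturbation dominates its mean. Part (ii) shows that the assumption $m\ge3$ cannot be removed from Theorem \ref{main}. For the remaining perturbations with $m=2$ the diffusion may take place on a longer time scale; this case of the conjecture is not settled here. All our statements concern the existence of trajectories, and not the measure of the set which they fill.

\subsection{Structure of the paper}

${\bf 1.}$ Near a resonance the resonant phase moves like a pendulum with a torque. A trajectory can stay near a saddle of this pendulum for a prescribed time of order $1/\eps$, and meanwhile the actions slide along the resonance. In Section \ref{sec:chains} we define chains, which are paths made of such slides and of arcs of the averaged flow. We state that, after an arbitrarily small change of $X$, any chain is approximately followed by a trajectory.

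${\bf 2.}$ It remains to solve a control problem, with the durations of the slides as controls. Section \ref{sec:control} gives a criterion of local controllability.

${\bf 3.}$ In Section \ref{sec:three} we prove Theorem \ref{main}. A small harmonic creates saddles only where an averaged orbit is almost tangent to its resonance, that is, near an extremum of a frequency along the orbit. So an orbit is controllable if one of its extremal frequencies lies in a certain open dense set, possibly of very small measure. For $m\ge3$ two extremal frequencies are generically independent functions of the orbit. The two resulting families of thin layers cross each other and form a connected dense web. For $m=2$ the layers are parallel. This case is considered in Section \ref{sec:two}.

${\bf 4.}$ Sections \ref{sec:shadow} and \ref{sec:adm} contain the proofs of the statements of Section \ref{sec:chains}. Only $C^0$ estimates are used there. The Appendix contains a transversality argument and the passage to maps.
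\smallskip

The pendulum approximation is classical \cite{AKN,Nei}. The description of slow motion by paths which switch between several vector fields is used in slow-fast Hamiltonian systems by Br\"annstr\"om and Gelfreich \cite{BG}. Our shadowing argument combines isolating blocks \cite{CE} with stretching of arcs, as in \cite{PZ}.

\section{Chains}
\label{sec:chains}

We put $\thet=(\theta,t)$ and write $g=\sum_{l\in\mZ^{d+1}} g_l(I)e^{2\pi i\langle l,\thet\rangle}$. Let $\Phi^\tau$ be the flow of the mean field $v=g_0$, where $\tau=\eps t$ is the slow time. We write $vw$ for the derivative of a function $w$ along $v$.

We call $X$ {\it polynomial} if it has finitely many harmonics in $\thet$. Incompressibility is a condition on each harmonic separately, so polynomial perturbations are dense in $\XX$. For a polynomial $X$ let $\KK$ be the finite set of primitive vectors $k$ with $\hat k\ne0$ which are parallel to nonzero harmonics of $g$, and let $S=\bigcup_{k\in\KK}S_k$. For $k\in\KK$ the resonant phase is $\ph=\langle k,\thet\rangle$, and we put
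$$
G_k(I,\ph)=\sum_{j\in\mZ}g_{jk}(I)e^{2\pi ij\ph},\qquad
W_k=d\Omega_k(G_k),\qquad L_k=d\Omega_k(v).
$$
The function $L_k$ is the mean of $W_k$ over $\ph$.

\begin{dfn}
A point $P\in S_k$ is simple if $L_k(P)\ne0$ and $P\notin S_l$ for all $l\in\KK\setminus\{\pm k\}$. At a simple point we always choose the sign of $k$ so that $L_k(P)>0$. A simple point is weak if $W_k(P,\cdot)$ has no zeros.
\end{dfn}

\begin{dfn}
Let $L_k(I)>0$. A zero $\ph_*$ of $W_k(I,\cdot)$ is an exposed saddle if
\begin{equation}
\label{exposed}
\partial_\ph W_k(I,\ph_*)>0,\qquad
\int_{\ph_*}^{\ph}W_k(I,s)\,ds>0\quad\mbox{for all }\ph>\ph_* .
\end{equation}
A saddle branch is a smooth family $\ph_*(I)$ of exposed saddles on an open set $U$ which meets no resonance from $\KK$ other than $S_k$. Its field
$$
Z(I)=G_k\big(I,\ph_*(I)\big)
$$
is tangent to $S_k$. A slide is an arc of an integral curve of $Z$ in $S_k\cap U$, of positive duration.
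\end{dfn}
Since $L_k>0$, it is enough to check (\ref{exposed}) for $\ph\le\ph_*+1$. Therefore exposed saddles persist under small changes of $I$ and $X$.

\begin{dfn}
A chain is a continuous path $\gamma:[0,T]\to\mT^m$ with a partition $0<a_1<b_1<\dots<a_N<b_N<T$, $N\ge0$, such that $\gamma|_{[a_j,b_j]}$ are slides and the remaining pieces, called free arcs, satisfy $d\gamma/d\tau=v(\gamma)$.
\end{dfn}

\begin{rem}
\label{diffeo}
The field $v$ is transversal to the resonance at both ends of a slide. Hence a chain persists under small changes of $X$ and of $\gamma(0)$, if we keep $T$ and the durations of the slides. Moreover, $\gamma(0)\mapsto\gamma(\tau)$ is a local diffeomorphism for every $\tau$ interior to a free arc, and for $\tau=T$. Indeed, in the coordinates $(s,P)\mapsto\Phi^s(P)$, $P\in S_k$, the passage of a slide shifts $s$ and moves $P$ by the flow of $Z$.
\end{rem}

Fix $j$. For small $|r|$ let $\gamma_r$ be the path which agrees with $\gamma$ up to the time $a_j$, follows the $j$-th slide up to the time $b_j+r$, and then follows $v$. Suppose that $j<N$ and that the next slide lies in $S_k$. Then $\gamma_r$ reaches $S_k$ at a time $a(r)$ close to $a_{j+1}$, and we put
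$$
\Theta_j(r)=\int_{a_j}^{a(r)}\Omega_k(\gamma_r(\tau))\,d\tau .
$$

\begin{dfn}
A chain is admissible if

1) its endpoints are not in $S$, and all points of $S$ in the interiors of its free arcs are weak,

2) $\Theta_j'(0)\ne0$ for $1\le j<N$.
\end{dfn}

\begin{theo}
\label{shadow}
Let $\gamma$ be an admissible chain of a polynomial perturbation $X$, and let $\delta>0$. If $\eps$ and $\eta$ are sufficiently small, then for every $C^1$ perturbation $X'$ with $\|X'-X\|_{C^0}<\eta$ system (\ref{sys}) has a trajectory such that
$$
|I(t)-\gamma(\eps t)|<\delta,\qquad 0\le t\le T/\eps .
$$
\end{theo}

\begin{prop}
\label{adm}
Suppose that a polynomial $X\in\XX$ has a chain whose free arcs meet the open sets $U_1,\dots,U_n$. Then arbitrarily close to $X$ there is a polynomial perturbation in $\XX$ which has an admissible chain with the same property.
\end{prop}
We prove these two statements in Sections \ref{sec:shadow} and \ref{sec:adm}.

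By ${\bf H1}$ every $S_k$, $k\ne0$, has zero measure. Given $\delta$, choose a $\delta/4$-dense set of points $P_1,\dots,P_n\in\mT^m$ which lie on no $S_k$. The multiples of $\omega(P_i)$ are dense in $\mT^d$. Hence there are an integer $n_0$ and small balls $U_i$ centred at $P_i$ with the following property. If $\eps$ is small and $I(t)$ enters the ball of twice the radius of $U_i$, then the next $n_0$ integer-time points of the trajectory approach every point of $\{P_i\}\times\mT^d$ within $\delta/2$. We fix these balls. Theorem \ref{shadow} and Proposition \ref{adm} give

\begin{cor}
\label{closure}
If a polynomial $X\in\XX$ has a chain whose free arcs meet $U_1,\dots,U_n$, then $X$ lies in the closure of $\DD_\delta$.
\end{cor}

\section{Controllable points}
\label{sec:control}

Fix a family of saddle branches, and consider only chains whose slides belong to it. For a non-empty open set $U$ let $\RR(U)$ be the set of endpoints of the chains which start in $U$. It is open by Remark \ref{diffeo}. Its closure $\CC$ contains $U$.

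\begin{dfn}
A point $P$ with $v(P)\ne0$ is controllable if the following vectors positively span $\mR^m/\mR v(P)$: the values of the fields $Z$ of the family at the points where the orbit of $P$ meets their resonances, carried to $P$ by the linearized flow of $v$.
\end{dfn}

\begin{lem}
\label{boundary}
The set $\CC$ is invariant under $\Phi^\tau$ for all $\tau\in\mR$, and $\partial\CC$ contains no controllable points.
\end{lem}
\textbf{Proof.}
We use two standard devices, recurrence \cite{Lob} and the nearest point argument \cite{Bony}. For $\tau\ge0$ the set $\Phi^\tau\RR(U)$ is contained in $\RR(U)$ and has the same volume. So it is dense in $\RR(U)$, and $\Phi^\tau\CC=\CC$.

Let a slide go from $P\in\CC$ to $P'$, and let $\sigma>0$ be small. The point $\Phi^{-\sigma}P$ is a limit of points of $\RR(U)$. We prolong the corresponding chains by a free arc up to the resonance, a slide of the same duration, and a free arc of duration $\sigma$. This gives $\Phi^\sigma P'\in\CC$, and hence $P'\in\CC$.

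Now let $P$ be controllable, and let $\Sigma$ be a small disc through $P$ transversal to $v$. The holonomy of the flow carries finitely many fields $Z$ to smooth fields on $\Sigma$ which positively span each tangent space. The set $\CC\cap\Sigma$ is invariant under their local flows in positive time. If $P\in\partial\CC$, take $Q\in\Sigma\setminus\CC$ very close to $P$, and a point $Q'\in\CC\cap\Sigma$ nearest to $Q$ in a Euclidean chart. One of the fields has a positive scalar product with $Q-Q'$ at $Q'$. Its flow gives a point of $\CC$ which is still closer to $Q$, a contradiction.
\qed

\begin{rem}
\label{concat}
Suppose that $K\subset\mT^m$ is a set whose interior meets all the balls $U_i$, and that $\overline{\RR(U)}\supset K$ for every non-empty open $U\subset K$. Then there is a chain whose free arcs meet all $U_i$. Indeed, the open sets $U_1'=U_1\cap\operatorname{int}K$ and $U_{i+1}'=\RR(U_i')\cap U_{i+1}\cap\operatorname{int}K$ are non-empty. We take a point of $U_n'$ and concatenate the chains which lead to it.
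\end{rem}

\section{Three or more actions}
\label{sec:three}

In this section we prove Theorem \ref{main}. It is sufficient to approximate a given polynomial $X$ by elements of $\DD_\delta$. Let $S^0$ be the union of its resonances, and let $w=\omega_1$ be the first frequency. We call $P$ a {\it turning point} if
$$
vw(P)=0,\qquad v^2w(P)\ne0,\qquad dw(P)\ne0,\qquad P\notin S^0 .
$$

\begin{lem}
\label{generic}
Let $m\ge3$. After an arbitrarily small divergence-free change of $v$ there is a set $\EE\subset\mT^m$ of zero $(m-1)$-dimensional measure with the following property. For every $P\notin\EE$ there are $\tau_1,\tau_2$ such that $\Phi^{\tau_1}P$ and $\Phi^{\tau_2}P$ are turning points and the covectors $d(w\circ\Phi^{\tau_i})(P)$, $i=1,2$, are linearly independent.
\end{lem}
The proof is in Appendix \ref{app:generic}. From now on $v$ is as in the lemma.

\medskip
{\bf 1.} We add new harmonics. Let $q_0$ exceed the orders of all harmonics of $X$. For each reduced fraction $\alpha=p/q$ in the range of $w$ with $q>q_0$ we put
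$$
k=(q,0,\dots,0,-p),\qquad \ph=q\theta_1-pt,\qquad S_k=\{w=\alpha\}.
$$
Let $B:\mT\to\mR^m$ be a trigonometric polynomial with zero mean whose values at the points $j/(2m)$, $j=1,\dots,2m$, are the basis vectors $\pm e_1,\dots,\pm e_m$. Let $\Pi=|\nabla w|^2\,\mathrm{Id}-\nabla w\,(\nabla w)^T$. This matrix is a multiple of the orthogonal projector onto $\ker dw$. We define
\begin{equation}
\label{harm}
g^\alpha=A_\alpha\big(\nabla w\,\sin 4\pi m\ph+\Pi B(\ph)\big),\qquad A_\alpha>0 .
\end{equation}
Since $g^\alpha$ has zero mean in $\theta_1$, it can be completed to a polynomial $X^\alpha=(g^\alpha,f^\alpha)\in\XX$. We take $A_\alpha\to0$ so small that all finite sums of the $X^\alpha$ lie in a prescribed neighbourhood of zero.

In any such finite sum which contains $X^\alpha$, added to $X$, we have $G_k=v+g^\alpha$ and
$$
W_k=q\big(vw+A_\alpha|\nabla w|^2\sin4\pi m\ph\big).
$$
In the region $|vw|<A_\alpha|\nabla w|^2$ this function has $2m$ zeros $\ph_j(I)$ with $\partial_\ph W_k>0$. They are smooth in $I$ and equal $j/(2m)$ where $vw=0$. The function $W_k$ has period $1/(2m)$ and two zeros per period. Hence, wherever $vw\ne0$, all the $\ph_j$ are exposed saddles (after the choice of the sign of $k$). The fields $Z_j=G_k(I,\ph_j(I))$ are smooth in the whole region and satisfy
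\begin{equation}
\label{Zj}
Z_jw=0,\qquad Z_j-v=O(A_\alpha),\qquad
Z_j=v+A_\alpha\Pi B\Big(\frac j{2m}\Big)\ \mbox{ where }vw=0 .
\end{equation}

We apply Section \ref{sec:control} to the family of all these branches, restricted to the complement of $S^0\cup\{vw=0\}$. The new resonances are pairwise disjoint, and a chain uses finitely many of them. So every chain of this family is a chain of a polynomial perturbation $X+\sum X^\alpha$.

\medskip
{\bf 2.} Near a turning point the set $\{vw=0\}$ is a hypersurface transversal to $v$, and the restriction of $w$ to it has no critical points.

\begin{lem}
\label{windows}
Let $\Sigma$ be a small compact neighbourhood of a turning point in $\{vw=0\}$. There is an open dense set $\VV\subset\mR$ such that all points $Q\in\Sigma$ with $w(Q)\in\VV$ are controllable.
\end{lem}
\textbf{Proof.}
Suppose that $v^2w<0$; the other case is symmetric. Let $\pi$ be the local projection onto $\{vw=0\}$ along the flow. The function $w\circ\pi-w$ vanishes on this hypersurface together with its derivative along $v$. Therefore
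\begin{equation}
\label{fold}
w\circ\pi-w=\chi\cdot(vw)^2
\end{equation}
with a smooth $\chi>0$. By (\ref{Zj}), for all but finitely many $\alpha$ we have $Z_j(vw)<0$ on $\Sigma$. Fix such an $\alpha$.

If $Q\in\Sigma$ and $w(Q)-\alpha$ is small and positive, the orbit of $Q$ meets $\{w=\alpha\}$ at two points $Q^\pm$ close to $Q$. At these points $vw$ is small, nonzero, and of opposite signs. Put $Z_j^\pm=\pi_*Z_j(Q^\pm)\in T_Q\Sigma$. By (\ref{Zj}) and (\ref{fold}),
$$
dw(Z_j^\pm)=vw\,\big(2\chi\,Z_j(vw)+vw\,Z_j\chi\big)\Big|_{Q^\pm}.
$$
The expression in brackets is negative. Hence $dw(Z_j^+)$ and $dw(Z_j^-)$ are nonzero and have opposite signs.

As $w(Q)\to\alpha$, the differences $Z_j^\pm-A_\alpha\pi_*\Pi B(j/(2m))$ tend to zero uniformly in $Q$. The vectors $\Pi(\pm e_i)$ positively span $\ker dw$. By (\ref{fold}), at points of $\Sigma$ the map $\pi_*$ sends $\ker dw$ onto $\ker dw\cap T\Sigma$.

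Let $\ell\ne0$ be a covector on $T_Q\Sigma$. Write $\ell=\lambda\,dw+\ell_0$, where $\ell_0$ vanishes on the gradient of $w|_\Sigma$. If $\ell_0\ne0$, the previous paragraph gives $j$ with $\ell_0(Z_j^+)>0$ and $\ell_0(Z_j^-)>0$, provided that $w(Q)-\alpha$ is smaller than some $\beta_\alpha>0$ independent of $Q$ and $\ell$. We choose the sign so that $\lambda\,dw(Z_j^\pm)\ge0$. If $\ell_0=0$, we choose it so that $\lambda\,dw(Z_1^\pm)>0$. In both cases $\ell$ is positive on one of the vectors $Z_j^\pm$. So these vectors positively span $T_Q\Sigma$.

We let $\VV$ be the union of the intervals $(\alpha,\alpha+\beta_\alpha)$ and of the complement of $w(\Sigma)$.
\qed

{\bf 3.} Let $\CC=\overline{\RR(U)}$ and $P\notin\EE$. Take the two turning points from Lemma \ref{generic}, with the corresponding sets $\Sigma_i$ and $\VV_i$. For $I$ close to $P$ let $w_i(I)$ be the value of $w$ at the point where the orbit of $I$ meets $\Sigma_i$ at a time close to $\tau_i$. Since $vw=0$ there, $dw_i(P)=d(w\circ\Phi^{\tau_i})(P)$. So $w_1$ and $w_2$ are independent local first integrals, and we can use them as two of the coordinates in a small flow box around $P$, which we take to be an open cube.

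The set
$$
\{w_1\in\VV_1\}\cup\{w_2\in\VV_2\}
$$
is connected and dense in this cube. It consists of controllable points. By Lemma \ref{boundary} it lies either in $\CC$ or in the complement of $\CC$. In the first case $\CC$ contains the cube. In the second case the open set $\RR(U)$ misses the cube, and so does $\CC$. In both cases $P\notin\partial\CC$.

Thus $\partial\CC\subset\EE$. A closed set of zero $(m-1)$-dimensional measure does not separate $\mT^m$, so $\CC=\mT^m$. By Remark \ref{concat} some perturbation $X+\sum X^\alpha$ has a chain which meets all the balls $U_i$. Theorem \ref{main} now follows from Corollary \ref{closure}. \qed

\section{Two actions}
\label{sec:two}

In this section we prove Theorem \ref{two}. Here $k=(q,-p)$, $\ph=q\theta-pt$, and $S_k=\{\omega=p/q\}$.

\medskip
{\bf 1.} {\it Proof of (i).} Let $K$ be the complement of small open discs around the zeros of $v$. We take the discs so small that $K$ is connected and its interior meets all the balls $U_i$. Let $X$ be a polynomial perturbation with zero mean and with harmonics of orders less than $q_0$.

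The orbit of any $P\in K$ contains an arc on which $v\omega\ne0$. On this arc it crosses two levels $\omega=p/q$ with $q>q_0$, one with $q$ even and one with $q$ odd. These crossings persist for nearby $P$. By compactness we can serve all $P\in K$ by finitely many fractions $p/q$, with crossings which occur in bounded time and at which $|v\omega|$ is bounded below. For each of these fractions we add to $g$ the term
$$
A\big(\nabla\omega\,\sin2\pi\ph+(-1)^q\,\nabla^\perp\omega\,\cos2\pi\ph\big),
$$
where $A>0$ is arbitrarily small, and we complete it to an element of $\XX$. Denote the result by $X_1$.

Let $X'\in\XX$ be a polynomial sufficiently close to $X_1$, whose mean is $\mu v'$ with $\mu>0$ and $v'$ close to $v$. The chosen crossings persist for $v'$. At each of them $W_k$ is $C^1$-close in $\ph$ to $qA|\nabla\omega|^2\sin2\pi\ph$, and $L_k\ne0$. So $W_k$ has two zeros per period, and the one near $\ph=0$ is an exposed saddle. Its field $Z$ is close to $(-1)^qA\nabla^\perp\omega$. Therefore $\det(v',Z)$ has opposite signs at the two crossings chosen for $P$. The linearized flow preserves this determinant, so all points of $K$ are controllable.

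If $U\subset K$ is open, then $\partial\overline{\RR(U)}$ misses $K$ by Lemma \ref{boundary}. Since $K$ is connected, $\overline{\RR(U)}\supset K$. By Remark \ref{concat} and Corollary \ref{closure}, $X'$ lies in the closure of $\DD_\delta$.

Let $\ZZ$ be the union of sufficiently small neighbourhoods of all such $X_1$ in the space of perturbations with zero mean. It is open and dense there. If $X_0\in\ZZ$ and $\mu$ is small, the above argument applies to all polynomials close to $X_0+\mu(v,0)$. This proves (i).

\medskip
{\bf 2.} {\it Proof of (ii).} Take a point $P$ with $d\omega(P)\ne0$, and a field $v_0$ with the stream function $|I-P|^2$ near $P$. For a small $\rho$ consider the circles $|I-P|=c$, $\rho\le c\le2\rho$. On each of them $\omega$ has exactly two critical points, both nondegenerate. The critical values $\omega_\pm(c)$ have nonzero derivatives in $c$.

Let $X\in\XX$ be close to $(v_0,0)$. Its mean $v$ has a stream function near $P$. So it has a family of closed orbits $\gamma^c$ with the same properties, and with bounds independent of $X$. The set of $c$ for which
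\begin{equation}
\label{dioph}
|\omega_\pm(c)-p/q|\ge\kappa q^{-3}\quad\mbox{for all }p/q
\end{equation}
fails has measure $O(\kappa)$. We fix a small $\kappa$, independent of $X$, and choose $c$ satisfying (\ref{dioph}).

At the points of $\gamma^c$ where $\omega=p/q$ we have $|v\omega|\ge c_1q^{-3/2}$. On the other hand,
$$
|d\omega(G_k-v)|\le c_2\,q^{-2}\|g-v\|_{C^2}.
$$
The constants $c_1,c_2>0$ do not depend on $X$. Hence there is a neighbourhood of $(v_0,0)$ such that, for every polynomial $X$ in it, $\gamma^c$ meets $S$ only at weak points.

Fix such an $X$ and any $C$. By Lemma \ref{averaging} below, a trajectory whose projection meets $\gamma^c$ stays $o(1)$-close to $\gamma^c$ during the following time $C/\eps$, as $\eps\to0$. So for small $\eps$ no trajectory visits both $\{|I-P|<\rho/2\}$ and $\{|I-P|>3\rho\}$ within this time. Therefore $X\notin\DD_\delta$ if $\delta$ is small compared with $\rho$. Since $\DD_\delta$ is open and polynomials are dense, $\DD_\delta$ misses the whole neighbourhood. \qed

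\section{Proof of Theorem \ref{shadow}}
\label{sec:shadow}

In this section $X$ is a fixed polynomial, and we consider trajectories of a perturbation $X'$ with $\|X'-X\|_{C^0}<\eta\le1$. All estimates are uniform in $X'$. We regard $I$ as a function of the slow time $\tau$; these functions are uniformly Lipschitz.

\subsection{Averaging}
In a region whose closure meets no resonance from $\KK$ except $S_k$ we put
$$
J=I-\eps\sum_{l\notin\mZ k}\frac{g_l(I)}{2\pi i\,\Omega_l(I)}\,e^{2\pi i\langle l,\thet\rangle}.
$$
The sum is finite and its denominators do not vanish. Along a trajectory
\begin{equation}
\label{nf}
\frac{dJ}{d\tau}=G_k(J,\ph)+O(\eps+\eta),\qquad \dot\ph=\Omega_k(J)+O(\eps).
\end{equation}
Away from $S$ we sum over all $l\ne0$ and obtain
\begin{equation}
\label{nf0}
\frac{dJ}{d\tau}=v(J)+O(\eps+\eta).
\end{equation}

\begin{lem}
\label{averaging}
Consider a compact family of orbit arcs of $v$ which meet $S$ only at weak points. For every $\delta>0$ there is $\delta'>0$ such that, if $\eps,\eta<\delta'$, a trajectory which starts $\delta'$-close to the initial point of one of these arcs follows that arc within $\delta$.
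\end{lem}
\textbf{Proof.}
Consider a uniform limit $\bar\gamma$ of the functions $I(\tau)$ as $\delta'\to0$. By (\ref{nf0}) it satisfies $d\bar\gamma/d\tau=v$ outside $S$. Near a weak point, (\ref{nf}) gives $d\Omega_k(J)/d\tau\ge\mathrm{const}>0$. So near such a point $\bar\gamma$ meets $S$ at one moment at most, and it is an orbit of $v$ there too. By uniqueness $\bar\gamma$ is one of the given arcs. The lemma follows from the Arzel\`a--Ascoli theorem.
\qed

\subsection{Passage along a slide}
Let $\gamma|_{[a,b]}$ be a slide of the chain, with the branch $\ph_*$ on $U$. We omit the index $k$, and shrink $U$ so that all the bounds below are uniform on it. Fix $c<a$ and $c'>b$, close to $a$ and $b$, such that $\gamma([c,c'])\subset U$. Since $L>0$, we have $\Omega(\gamma)<0$ on $[c,a)$.

We put $y=\Omega(J)/\sqrt\eps$ and denote by a prime the derivative in the fast time $s=\sqrt\eps\,t$. By (\ref{nf}),
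\begin{equation}
\label{pend}
\ph'=y+O(\sqrt\eps),\qquad y'=W(J,\ph)+O(\eps+\eta),\qquad J'=O(\sqrt\eps).
\end{equation}
The phase $\ph$ is always regarded as a real number. Let $\widehat W$ be the primitive of $W-L$ in $\ph$ with zero mean, and let
$$
Y=y-\widehat W(J,\ph)/y .
$$
For $|y|\ge R-1$ equations (\ref{pend}) give $Y'=L+O(R^{-2})+O(\sqrt\eps+\eta)$. We fix $R$ so large that, for small $\eps$ and $\eta$,
\begin{equation}
\label{outer}
|Y-y|<1/2,\qquad Y'>L/2\qquad\mbox{if }|y|\ge R-1 .
\end{equation}

Consider a trajectory with $I(c)$ close to $\gamma(c)$. Its {\it entry} is the first moment after $c$ at which $Y=-R$, and its {\it entry phase} is the value of $\ph$ at this moment. By (\ref{outer}) both depend continuously on the trajectory. Also by (\ref{outer}), before the entry the trajectory spends a slow time $O(\kappa+\sqrt\eps)$ in the layer $|\Omega|\le\kappa$. Together with (\ref{nf0}) this gives the following two facts.
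\smallskip

(F1) {\it If $\eps,\eta\to0$ and $I(c)\to\gamma(c)$, then the slow time of the entry tends to $a$, and up to the entry $I(\tau)-\gamma(\tau)\to0$ uniformly. The same holds for the orbit arcs of $v$ close to $\gamma|_{[c,a]}$, with their own times of arrival at $S_k$.}

(F2) {\it After a moment at which $y=R+1$, and while it stays in $U$, the trajectory follows the flow of $v$ with an error which tends to zero with $\eps$ and $\eta$.}
\smallskip

An {\it arc of trajectories} is a family of trajectories whose initial conditions, with $\theta$ lifted to $\mR^d$, depend continuously on a parameter in a compact interval. The paths $\gamma_r$ were defined in Section \ref{sec:chains}.

\begin{lem}
\label{slide}
For every sufficiently small $\rho>0$ and every $\delta>0$ there is $\delta'>0$ with the following property. Let $\eps,\eta<\delta'$. Consider an arc of trajectories with $|I(c)-\gamma(c)|<\delta'$, such that the entry phases of its two ends differ by at least $3$. Then it has a subarc every trajectory of which is $\delta$-close on $[c,c']$ to some $\gamma_r$ with $|r|\le\rho$. For the two ends of the subarc $r=-\rho$ and $r=\rho$.
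\end{lem}
\textbf{Proof.}
We choose successively a small $\beta>0$, a small $\kappa>0$, and $\delta'$. The symbol $o(1)$ refers to $\delta'\to0$ with $\beta$ and $\kappa$ fixed.

\smallskip
{\bf 1.} {\it The block.} We put
$$
x=\ph-\ph_*(J),\quad \lambda=\sqrt{\partial_\ph W(J,\ph_*(J))},\quad
\xi=\lambda x+y,\quad \zeta=\lambda x-y .
$$
In the block $\mathcal B=\{|\xi|\le\beta,\ |\zeta|\le\beta\}$ equations (\ref{pend}) give
$$
\xi'=\lambda\xi+O(\beta^2)+o(1),\qquad \zeta'=-\lambda\zeta+O(\beta^2)+o(1).
$$
So a trajectory can leave $\mathcal B$ only through the faces $\xi=\pm\beta$, and it crosses them transversally. While it is in $\mathcal B$, equation (\ref{nf}) gives
\begin{equation}
\label{inblock}
dJ/d\tau=Z(J)+O(\beta)+o(1).
\end{equation}

{\bf 2.} {\it Entering the block.} Consider the pendulum $\ph'=y$, $y'=W(P,\ph)$ frozen at $P=\gamma(a)$. Its energy is
$$
E=\frac{y^2}2+V(\ph),\qquad V(\ph)=-\int_{\ph_*(P)}^\ph W(P,u)\,du .
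$$
We have $V(\ph+1)=V(\ph)-L(P)$, and $V(\ph)<0$ for $\ph>\ph_*(P)$ by (\ref{exposed}). By (F1), $J=P+o(1)$ at the entry. So the entry points $(\ph,y)$ are $o(1)$-close to the curve $\{Y=-R,\ J=P\}$, which is the graph of a periodic function of $\ph$.

Pass to a subarc for which the entry phases of the ends differ by exactly $3$. The values of $E$ at these two entry points differ by $3L(P)+o(1)$. After an integer shift of $\ph$ we find a smaller subarc on which $|E|\le\kappa$ at the entry, with $E=-\kappa$ at one end and $E=\kappa$ at the other. We parametrize it by $u\in[0,1]$, so that $E=-\kappa$ for $u=0$.

Its entry points lie in a fixed compact set and satisfy $V(\ph)\le1-(R-1)^2/2$. Since $V$ is bounded below on $\ph\le\ph_*(P)$, we may assume that $R$ was chosen so large that this forces $\ph>\ph_*(P)$. The frozen orbit with $E=0$, $y<0$, $\ph>\ph_*(P)$ is a stable separatrix of the saddle. It enters $\mathcal B$ transversally through the interior of the face $\zeta=\beta$. For small $\kappa$ so do the frozen orbits of all our entry points, in bounded fast time.

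A frozen orbit with $E=-\kappa$ cannot reach $x=0$. Since $x\le0$ on the face $\xi=-\beta$, it leaves $\mathcal B$ through $\xi=\beta$. On a frozen orbit with $E=\kappa$ we have $y<0$ in $\mathcal B$. Since $y\ge0$ on the face $\xi=\beta$, it leaves through $\xi=-\beta$. Both exits take a finite fast time.

By continuous dependence, for small $\delta'$ all trajectories of the subarc enter $\mathcal B$ at the slow time $a+o(1)$. The trajectories $u=0$ and $u=1$ leave it at the slow time $a+o(1)$, through the faces $\xi=\beta$ and $\xi=-\beta$ respectively.

\smallskip
{\bf 3.} {\it Choosing the exit time.} By (\ref{inblock}) and Gronwall's inequality, until its exit or until the slow time $b+2\rho$ a trajectory follows the prolonged slide with the error $O(\beta)+o(1)$. In particular, it stays in $U$.

Let $\mathcal U_\pm$ be the sets of $u$ for which the trajectory leaves $\mathcal B$ through $\xi=\pm\beta$ before the slow time $b+2\rho$. They are open and disjoint, $0\in\mathcal U_+$, and $1\in\mathcal U_-$. Let $u_*$ be the first point outside $\mathcal U_+$. Then $u_*\notin\mathcal U_-$, so this trajectory stays in $\mathcal B$ until $b+2\rho$. On $[0,u_*)$ the slow time of the exit is continuous. It equals $a+o(1)<b-\rho$ for $u=0$, and it exceeds $b+\rho$ for $u$ close to $u_*$. Hence there is a subarc on which the exit occurs through $\xi=\beta$ at a time $b+r$ with $|r|\le\rho$, and $r=\mp\rho$ at its ends.

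\smallskip
{\bf 4.} {\it Leaving the resonance.} Freeze $J$ at the moment of the exit, and define $V$ and $E$ as above for this value of $J$. By (\ref{exposed}) there are $x_0,c_0>0$, independent of $\beta$ and of the exit point, such that $W>0$ for $0<x\le x_0$ and $V\le-c_0$ for $x\ge x_0$.

On the face $\xi=\beta$ the coordinates $x,y$ are non-negative and not both zero, and $E=O(\beta^2)$. So for small $\beta$ the frozen orbit moves to the right with $y>0$, passes $x_0$, and never stops. Since $V\to-\infty$, it reaches $y=R+2$, in a fast time which is bounded by compactness. For small $\delta'$ the true trajectory therefore reaches $y=R+1$ in a slow time $o(1)$.

By (F1), step 3 and (F2), on $[c,c']$ the trajectory follows $\gamma_r$ with the error $O(\beta)+o(1)$. This is less than $\delta$ for small $\beta$ and $\delta'$.
\qed

\subsection{Construction of a trajectory}
If $N=0$, Theorem \ref{shadow} follows from Lemma \ref{averaging}. Let $N\ge1$. Let $c_j$ be the time $c$ for the $j$-th slide, and $k^j$ its resonant vector. Choose $n\in\mZ^d$ with $\langle\hat k^1,n\rangle\ne0$. We consider the trajectories with
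\begin{equation}
\label{initial}
I(0)=\gamma(0),\qquad \theta(0)=un,\qquad 0\le u\le3,
\end{equation}
and prove by induction the following statement.
\smallskip

$(A_j)$ {\it For every $\delta>0$ and all sufficiently small $\eps,\eta$, the arc (\ref{initial}) has a subarc whose trajectories follow $\gamma$ within $\delta$ on $[0,c_j]$, and the entry phases of whose ends at the $j$-th slide differ by at least $3$.}
\smallskip

The ends of (\ref{initial}) are two lifts of the same trajectory. Their entry phases at the first slide differ by $3|\langle\hat k^1,n\rangle|$. So $(A_1)$ follows from Lemma \ref{averaging}.

Suppose that $(A_j)$ holds for some $j<N$, and let $\delta>0$. Choose $\rho$ so small that the paths $\gamma_r$, $|r|\le\rho$, are $\delta/2$-close to $\gamma$ on $[0,c_{j+1}]$, meet $S$ only at weak points between the two slides, and satisfy
$$
\Theta_j(\rho)\ne\Theta_j(-\rho).
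$$
This is possible because the chain is admissible.

Let $0<\delta_1<\delta/2$. We apply $(A_j)$ with a sufficiently small tolerance, then Lemma \ref{slide}, Lemma \ref{averaging} and (F1). We obtain a subarc whose trajectories follow the paths $\gamma_r$ within $\delta_1$, from $\tau=0$ up to the entry at the next slide. The time of this entry is $\delta_1$-close to $a(r)$, and $r=\pm\rho$ at the ends of the subarc. For $k=k^{j+1}$ we have $\dot\ph=\Omega_k(I)+O(\eps)$ along the whole trajectory, and $\ph(0)$ is bounded. Hence the entry phase satisfies
$$
\eps\ph=\int_0^{a_j}\Omega_k(\gamma)\,d\tau+\Theta_j(r)+O(\delta_1+\eps).
$$
If $\delta_1$ is small compared with $|\Theta_j(\rho)-\Theta_j(-\rho)|$, the entry phases of the two ends differ by a quantity of order $1/\eps$. This proves $(A_{j+1})$.

Finally, we apply $(A_N)$, Lemma \ref{slide} with a small $\rho$, and Lemma \ref{averaging} on the last free arc. Any trajectory of the resulting subarc satisfies Theorem \ref{shadow}. \qed

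\section{Proof of Proposition \ref{adm}}
\label{sec:adm}

We call a point $P\in S_k$ {\it regular} if it is simple, all zeros of $W_k(P,\cdot)$ are nondegenerate, and $G_k(P,\cdot)$ has no zeros. Regular points form an open subset of $S$. All the changes below are so small that the chain persists and still meets the sets $U_i$.

\medskip
{\bf 1.} For each pair $\pm k\in\KK$ we add to $g$ a term $e\cos2\pi\ph+e'\sin2\pi\ph$ with small constant vectors $e,e'\in\mR^m$. It is divergence-free and creates no new resonances. Fix $I\in S_k$ with $d\Omega_k(I)\ne0$. The maps
$$
(\ph,e,e')\mapsto W_k(I,\ph)\in\mR,\qquad (\ph,e,e')\mapsto G_k(I,\ph)\in\mR^m
$$
are submersions, and $m\ge2$. By Sard's theorem, for almost all $(e,e')$ the zeros of $W_k(I,\cdot)$ are nondegenerate and $G_k(I,\cdot)$ has no zeros. By Fubini's theorem we can choose $(e,e')$ so that this holds for almost all $I\in S_k$.

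\medskip
{\bf 2.} Now almost every orbit of $v$ meets $S$ only at regular points. Indeed, the finitely many critical points of $\Omega_k$ lie on a null set of orbits. On the smooth part of $S_k$ consider the map $(I,\tau)\mapsto\Phi^\tau(I)$. Its critical points are those with $L_k(I)=0$, so their orbits form a null set by Sard's theorem. The remaining non-regular points form a null subset of $S_k$, by step 1 and ${\bf H2}$, and their orbits form a null set too.

By Remark \ref{diffeo} we can move $\gamma(0)$ so that all free arcs lie on such orbits and the endpoints of the chain are not in $S$. In particular, the ends of the slides become regular, and the free arcs meet $S$ finitely many times.

\medskip
{\bf 3.} Let $P$ be a regular point which is not weak. Then $W_k(P,\ph_0)<0$ for some $\ph_0$. The function $-\int_{\ph_0}^\ph W_k(P,s)\,ds$ increases at $\ph_0$ and tends to $-\infty$. The largest point at which it attains its maximum on $[\ph_0,+\infty)$ is an exposed saddle.

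At each such point in the interior of a free arc we insert a slide of very small duration, one after another. The crossings of $S$ are transversal, and being regular, weak or not weak are open conditions on them. So no new crossings appear, and we obtain a chain which satisfies condition 1) of admissibility. The ends of all its slides are regular, so $Z\ne0$ there.

\medskip
{\bf 4.} It remains to obtain $\Theta_j'(0)\ne0$. Consider the free arc from $\gamma(b_j)$ to $\gamma(a_{j+1})$. It passes through each of its interior points once. Indeed, if its orbit is periodic, the arc ends at the latest on its return to $\gamma(b_j)$, because this point is not weak.

Near an interior point outside $S$ we choose volume-preserving coordinates $(s,z)\in\mR\times\mR^{m-1}$ in which $v=\partial_s$ and the arc is $z=0$. We take the box so small that it misses $S$ and meets the chain only along $z=0$.

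On the arc, $\partial_r\gamma_r|_{r=0}$ is the solution of the variational equation with the initial value $Z-v$ at $\gamma(b_j)$. This vector is not parallel to $v$, since $Z\ne0$ is tangent to the resonance and $v$ is not. So in the box the variation has a constant nonzero $z$-component. We may assume that its $z_1$-component $z_1^0$ is nonzero.

Let $\chi(s)\ge0$ and $\chi_1(z)$ be bump functions, where $\chi\not\equiv0$ and $\chi_1=1$ near $z=0$. We add to $v$ the divergence-free field
$$
\kappa\,\big(\psi_{z_1}\partial_s-\psi_s\partial_{z_1}\big),\qquad
\psi=\chi(s)\chi_1(z)\,z_1^2/2 .
$$
It vanishes on $z=0$, so the chain does not change. Near $z=0$ the new equations are
$$
ds/d\tau=1+\kappa\chi(s)z_1,\qquad dz/d\tau=O(|z|^2).
$$
To first order only the speed along the orbits changes. Hence $\Theta_j'(0)$ receives the increment
$$
-\kappa\,z_1^0\int\chi(s)\,\Omega_k(s,0)\,ds ,
$$
where $S_k$ is the resonance of the next slide. The integral is nonzero, because $\Omega_k$ does not vanish in the box. So $\Theta_j'(0)\ne0$ for arbitrarily small $\kappa$. We do this for $j=1,\dots,N-1$ in turn, each time with $\kappa$ so small that the inequalities already obtained persist. \qed

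\section{Appendix}

\subsection{Turning points of a generic averaged flow}
\label{app:generic}
Here we prove Lemma \ref{generic}. We use the Kupka--Smale theorem for volume-preserving flows, due to Robinson \cite{Rob}, in the following form.

{\it On a closed manifold of dimension at least $3$, for a $C^\infty$-dense set of divergence-free fields all zeros are hyperbolic, their stable and unstable manifolds intersect transversally, and there are at most countably many closed orbits.}

We take such a field $v$. Its zeros are saddles. So the orbits which tend to zeros in both directions of time form a countable union of manifolds of dimension at most $m-2$.

Next we replace $v$ by $h_*v$, where $h$ is a volume-preserving diffeomorphism close to the identity. Equivalently, we keep $v$ and replace $w$ and $\Omega_k$, $k\in\KK$, by $u=w\circ h$ and $\Omega_k\circ h$. Consider the following conditions. In each of them the points involved are assumed to be pairwise distinct, non-stationary, and non-critical for all these functions.
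\smallskip

(a) $vu=v^2u=v^3u=0$ at $x$.

(b) $vu=v^2u=\dots=v^{m+1}u=0$ at $x$.

(c) At each of the points $x$ and $\Phi^\tau x$ both $vu$ and one of the functions $\Omega_k\circ h$ vanish.

(d) $vu(x)=0$, and the covectors $d(u\circ\Phi^{\tau_i})(x)$, $i=1,2$, are proportional to $du(x)$.
\smallskip

We vary $h$ by composing it with the flow of a divergence-free field $\Xi$. The germs of $\Xi$ at finitely many points can be prescribed independently. Near a point with $dw\ne0$ the function $\Xi w$ can be arbitrary. Indeed, in volume-preserving coordinates with $w=x_1$ we prescribe $\Xi_1$ and find $\Xi_2$ from $\dv\Xi=0$. So the variation of $u$ has arbitrary jets at the points involved. For (c) we also note that the value of $\Xi$ at a point and its derivative in one given direction can be prescribed independently.

Therefore the equations (a)--(d) are submersive with respect to $h$. We exhaust their domains by compact sets and apply the parametric transversality theorem to finite-dimensional families of such variations. We conclude that, for a residual set of $h$, their solutions form manifolds of the dimensions
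$$
m-3,\qquad -1,\qquad (m+1)-4,\qquad (m+2)-1-2(m-1)=3-m
$$
respectively. A negative dimension means the empty set. Since $m\ge3$, all these numbers are at most $m-3$. We fix such an $h$.

Let $\EE$ be the union of the zeros of $v$, the closed orbits, the orbits doubly asymptotic to zeros, the orbits of the critical points of $u$ and $\Omega_k\circ h$, and the orbits of the points $x$ from (a), (c) and (d). It is a countable union of smooth images of manifolds of dimension at most $m-2$. So it has zero $(m-1)$-dimensional measure.

Let $P\notin\EE$. In one direction of time its orbit does not tend to a zero. The corresponding limit set is connected, so it contains a non-stationary orbit. Suppose that $u(\Phi^\tau P)$ is eventually monotone in this direction. Then $u$ is constant on the limit set, and hence on a non-stationary orbit. This contradicts (b), because the critical points are finite in number.

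So $u(\Phi^\tau P)$ has infinitely many local extrema, attained at distinct points. At a local extremum $vu=0$, and $v^2u=0$ would imply $v^3u=0$. By (a) all these extrema are nondegenerate. By (c) at most one of them lies in $h^{-1}(S^0)$. Take three of the others. By (d) the three corresponding covectors at $P$ are not all proportional, so two of them are independent. Thus $h_*v$ and $h(\EE)$ satisfy Lemma \ref{generic}. \qed

\subsection{Volume-preserving maps}
\label{app:maps}
Let $F_\eps$ be a smooth family of volume-preserving diffeomorphisms of $\mT^m\times\mT^d$ with $F_0(I,\theta)=(I,\theta+\omega(I))$. Its first-order term $\Xi=\partial_\eps|_{\eps=0}(F_0^{-1}\circ F_\eps)$ is a divergence-free field.

\begin{cor}
Let $m\ge3$ and $\delta>0$. There is an open dense set of smooth divergence-free fields such that, if $\Xi$ belongs to it, then for all small $\eps>0$ the map $F_\eps$ has a $\delta$-dense orbit segment of length $O(1/\eps)$.
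\end{cor}
\textbf{Proof.}
Let $\Psi^t$ be the unperturbed flow. The time-one map of (\ref{sys}) has the first-order term
$$
\Lambda X=\int_0^1(\Psi^t)^*X(\cdot,t)\,dt .
$$
The operator $\Lambda$ is continuous. It has the continuous right inverse $\Xi\mapsto\chi(t)\Psi^t_*\Xi$, where $\chi$ is a bump function on $(0,1)$ with integral $1$. Hence $\Lambda(\DD_\delta)$ is open and dense.

Let $\Xi=\Lambda X$ with $X\in\DD_\delta$. Then $F_\eps$ is the composition of the time-one map of (\ref{sys}) with a diffeomorphism which is $O(\eps^2)$-close to the identity in $C^1$. Join this diffeomorphism to the identity by a linear isotopy, parametrized so that it is constant near $t=0$ and $t=1$. We see that $F_\eps$ is the time-one map of (\ref{sys}) with a periodic perturbation $X'$ such that $\|X'-X\|_{C^0}=O(\eps)$. The definition of $\DD_\delta$ applies to $X'$.
\qed

\end{document}
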